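\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3.1cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Square-summable discrepancy and Lipschitz bijections]
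{Square-summable discrepancy and Lipschitz bijections of Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Delone set whose discrepancy is summable over the dyadic scales is
rectifiable, by the condition of Burago and Kleiner. We prove that if the
discrepancy is only square-summable, then the set is a finite union of
rectifiable sets, and admits Lipschitz bijections both from and onto $\Z^d$.
For the first two conclusions the exponent two is optimal. It follows that a
union of two rectifiable sets need not be rectifiable, and that Lipschitz
bijections in both directions need not give a biLipschitz one. The criterion
applies to the incommensurable square multiscale substitution tiling.
\end{abstract}

\section{Introduction}

Discrepancy estimates are the principal means of comparing a point set in
$\R^d$ with a lattice. By a theorem of Laczkovich \cite{L} they determine
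whether the set is a bounded displacement of a lattice, and by work of Burago
and Kleiner \cite{BK2} they give a sufficient condition for biLipschitz
equivalence. Smilansky and Solomon \cite{SS2} verified this condition for
Delone sets that are $\varepsilon$-linearly repetitive for a small
$\varepsilon$. They also showed that the incommensurable multiscale
substitution tilings of \cite{SS1}, which motivated their work, lie outside
that class. Some of these tilings violate the condition itself. Here we locate
a second threshold for the discrepancy, beyond that of Burago and Kleiner, up
to which a set can still be compared with a lattice by Lipschitz maps.

Throughout, $d\ge2$. A \emph{Delone set} is a uniformly discrete and relatively
dense set $\Lambda\subset\R^d$, and it is called \emph{rectifiable} if it admits
a biLipschitz bijection onto $\Z^d$. For a cube $Q$ put
$\dens(Q)=\#(\Lambda\cap Q)/\vol(Q)$. Given $\mu>0$, we define the
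\emph{discrepancy} and the \emph{oscillation} of $\Lambda$ at scale $2^k$ by
\[
\Delta_k=\sup_Q|\dens(Q)-\mu|,\qquad
\omega_k=\sup_{Q,Q'}|\dens(Q)-\dens(Q')|,
\]
where $Q,Q'$ are half-open dyadic cubes of side $2^k$ whose closures meet.
Clearly $\omega_k\le2\Delta_k$.

Non-rectifiable Delone sets were discovered by Burago and Kleiner \cite{BK1} and
by McMullen \cite{McM}. In the opposite direction, $\Lambda$ is rectifiable if
$\sum_k\Delta_k<\infty$, see \cite{BK2} for $d=2$ and \cite{ACG} for $d\ge3$.
The corresponding result for densities is due to Rivi\`ere and Ye \cite{RY}.
Special structure can replace this condition, as in the recent work of Haynes
\cite{H} on planar cut-and-project sets, and we refer to \cite{SS3} for a
survey. Bijections with $\Z^d$ that are Lipschitz in one direction only are
considered in \cite{CN,DKK,BD}. In particular, Dymond, Kalu\v za and Kopeck\'a
\cite{DKK} answered a question of Feige by showing that sets of $n^d$ lattice
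points cannot be mapped onto a cubical grid with a uniform Lipschitz constant,
and \cite[Question 1.1]{BD} asks about Lipschitz bijections from Delone sets
onto $\Z^d$. To our knowledge, no condition on the decay of $\Delta_k$ weaker
than summability was known to imply any of the conclusions of our main result.

\begin{thm}\label{thm:main}
Let $\Lambda\subset\R^d$ be a Delone set with $\sum_k\Delta_k^2<\infty$ or, more
generally, with $\Delta_k\to0$ and $\sum_k\omega_k^2<\infty$. Then
\begin{itemize}
\item[(a)] $\Lambda$ is a disjoint union of finitely many rectifiable Delone
sets,
\item[(b)] there is a Lipschitz bijection $\Z^d\to\Lambda$,
\item[(c)] there is a Lipschitz bijection $\Lambda\to\Z^d$.
\end{itemize}
The number of sets in {\rm(a)} depends only on $d$.
\end{thm}

The next result shows that in (a) and (b) the exponent $2$ cannot be replaced by
a larger one, and that the conclusions cannot be strengthened to rectifiability.

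\begin{thm}\label{thm:sharp}
In every dimension $d\ge2$ there exist
\begin{itemize}
\item[(i)] a Delone set with $\Delta_k=O\big((\log k/k)^{1/2}\big)$ that
satisfies neither {\rm(a)} nor {\rm(b)},
\item[(ii)] a Delone set with $\Delta_k=O\big((\log k/k)^{2/3}\big)$ that is not
rectifiable.
\end{itemize}
\end{thm}

Apply Theorem \ref{thm:main} to the set in (ii), and add the pieces in (a) one
at a time until rectifiability is lost. This gives the following.

\begin{cor}\label{cor:union}
There is a non-rectifiable Delone set in $\R^d$ that is the disjoint union of two
rectifiable Delone sets. There is also a non-rectifiable Delone set that admits
Lipschitz bijections both from and onto $\Z^d$.
\end{cor}

\begin{remark}
Upper bounds on discrepancy, such as those of Laczkovich and of Burago and
Kleiner, are inherited by disjoint unions. By Corollary \ref{cor:union}, no
condition with this property characterizes rectifiability. The second assertion
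is a failure of the Cantor--Bernstein principle for Lipschitz bijections.
\end{remark}

The oscillation form of Theorem \ref{thm:main} is the one needed for multiscale
substitution tilings, whose construction is recalled in \S\ref{sec:multi}. For a
tiling $\TT$, let $\Lambda_\TT$ be the Delone set obtained by marking an interior
point of the prototile.

\begin{thm}\label{thm:multi}
Let $\sigma$ be an incommensurable multiscale substitution scheme on a single
prototile $T\subset\R^d$, with algebraic scaling constants. Assume that all the
tiles of the substitution rule that meet $\partial T$ have the same size. Then
$\Lambda_\TT$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)} for every
$\TT\in\X_\sigma$.
\end{thm}

This covers the square scheme of \cite{SS1}, in which a square of side $3/5$ is
framed by sixteen squares of side $1/5$. Its discrepancy is not summable, see
Remark \ref{rem:square}. Our methods do not settle the following.

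\begin{ques}
Are the tilings of the square scheme rectifiable? Is the exponent $2$ optimal
also in {\rm(c)}?
\end{ques}

The main step is to write the density of $\Lambda$ as a finite sum of Jacobians
of Lipschitz maps. Tak\'a\v c \cite{Ta} proved that such sums do not exhaust
$L^\infty$. In Moser's method \cite{Mo}, each scale contributes a factor $I+S$ to
the derivative, with $S$ symmetric, and this is why summability is required. We
use maps into $\C^d$ and the factors $I+iS$ instead. These are unitary up to an
error $S^2$, and the density is recorded in the argument of the determinant,
which is the Lagrangian angle of \cite{HL}. The idea that orthogonal increments
cost only their squares goes back to Nash \cite{Na}, and underlies Uchiyama's
decomposition of BMO \cite{U}. The Jacobians are then distributed over the sheets
of a folding map.

\section{Sums of Jacobians}\label{sec:jac}

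In this section and the next, constants $C$ depend only on $d$. Fix a radial
function $0\le\varphi\in C_c^\infty(B(0,1))$ of integral one, and write
$\varphi_k(x)=2^{-kd}\varphi(2^{-k}x)$. For a real function
$f\in L^\infty(\R^d)$ and $k\in\Z$, let $\alpha_k(f)$ be the supremum of
$|\int f\phi|$ over all $\phi$ that are supported in a ball of radius $2^k$ and
satisfy $\int\phi=0$ and $\Lip\phi\le2^{-k(d+1)}$. These are a uniform version of
the $\alpha$-numbers of Tolsa \cite{To}. Set
\[
\|f\|_*=\|f\|_\infty+\Big(\sum_{k\in\Z}\alpha_k(f)^2\Big)^{1/2},\qquad
\BB_\delta=\{f:\|f\|_*\le\delta\}.
\]
The set $\BB_\delta$ is convex, and it is compact and metrizable in the weak-$*$
topology. For a map $G$, let $2^k\beta_k(G)$ be the supremum, over all balls of
radius $2^k$, of the uniform distance on that ball from $G$ to the affine maps.
Put $\beta(G)=(\sum_k\beta_k(G)^2)^{1/2}$.

For smooth maps $U,V:\R^d\to\C^d$, the Piola identity gives
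\begin{equation}\label{eq:piola}
\det D(U+V)-\det DU=\dv\int_0^1\adj(DU+sDV)\,V\,ds .
\end{equation}
By approximation, if $G,H$ are $L$-Lipschitz and $\phi$ is Lipschitz with compact
support, then
\begin{equation}\label{eq:weak}
\Big|\int\phi\,(\det DG-\det DH)\Big|\le CL^{d-1}\int|\nabla\phi|\,|G-H| .
\end{equation}
In particular $\alpha_k(\det DG)\le CL^{d-1}\beta_k(G)$.

\begin{prop}\label{prop:jac}
Let $m=2^{d-1}+d$, $K\in\Z$ and $\delta>0$. To every $f\in\BB_\delta$ one can
assign maps $H_1,\ldots,H_m:\R^d\to\R^d$, with $H_j(0)=0$ and
$\Lip H_j+\beta(H_j)\le C\delta^{1/d}$, so that
\[
f-\varphi_K*f=\sum_{j=1}^m\det DH_j ,
\]
and so that weak-$*$ convergence of $f$ implies locally uniform convergence of
the $H_j$.
\end{prop}

\begin{proof}
By homogeneity it is enough to treat one small value $\delta=\delta(d)$. Write
$\alpha_k=\alpha_k(f)$ and $a_k=\sum_{j\ge k}2^{k-j}\alpha_j$, so that
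$\sum a_k^2\le4\delta^2$. We write $g=O_k(b)$ if $|D^ng|\le C_n b\,2^{-nk}$ for all
$n\ge0$.

The function $\varphi_{-1}-\varphi_0$ is radial and has integral zero. By
Newton's theorem it is the Laplacian of a smooth function $\psi$ supported in the
unit ball. Put $p_k=2^{k(2-d)}\psi(2^{-k}\cdot)*f$. All derivatives of $\psi$ have
integral zero, and so
\[
\dv\nabla p_k=(\varphi_{k-1}-\varphi_k)*f,\qquad \nabla p_k=O_k(2^k\alpha_k).
\]
We define smooth maps $U_k:\R^d\to\C^d$ for $k\le K$, starting from $U_K(x)=x$, by
\begin{equation}\label{eq:scheme}
A_k=DU_k,\quad B_k=\varphi_k*A_k,\quad
V_k=\frac{i\,B_k\nabla p_k}{\re\det B_k},\quad U_{k-1}=U_k+V_k .
\end{equation}
We claim that for all $k\le K$, in the operator norm,
\begin{equation}\label{eq:ind}
|A_k|\le2\quad\text{and}\quad \re\det B_k\ge\tfrac12 .
\end{equation}

This is clear for $k=K$. Assume that it holds for the indices $k,\ldots,K$. For
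each of these indices $j$ we have $B_j=O_j(1)$, and hence
$V_j=O_j(2^j\alpha_j)$. Since $DA_k=\sum_{j>k}D^2V_j$, it follows that
\begin{equation}\label{eq:smooth}
DA_k=O_k(2^{-k}a_k),\qquad DB_k=O_k(2^{-k}a_k),\qquad A_k-B_k=O_k(a_k).
\end{equation}
Differentiating $V_k$, we obtain $A_{k-1}=A_k(I+iS_k)+O(a_k^2)$, where
$S_k=D^2p_k/\re\det B_k$ is real, symmetric and $O(\alpha_k)$. Since
$(I+iS_k)(I+iS_k)^*=I+S_k^2$,
\begin{equation}\label{eq:unitary}
A_{k-1}A_{k-1}^*=A_kA_k^*+O(a_k^2).
\end{equation}
Next, $\im(\adj(B_k)V_k)=\nabla p_k$ by the choice of $V_k$. Thus \eqref{eq:piola}
gives
\begin{equation}\label{eq:angle}
\im\det A_{k-1}-\im\det A_k=(\varphi_{k-1}-\varphi_k)*f+\dv z_k,
\end{equation}
where, by \eqref{eq:smooth},
\[
z_k=\im\int_0^1\big(\adj(A_k+sDV_k)-\adj B_k\big)V_k\,ds=O_k(2^ka_k^2).
\]
Summing \eqref{eq:unitary} and \eqref{eq:angle} over the indices $k,\ldots,K$ yields
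\[
|A_{k-1}A_{k-1}^*-I|\le C\delta^2,\qquad |\im\det A_{k-1}|\le C\delta .
\]
So $|A_{k-1}|\le2$, and at each point $\det A_{k-1}$ is within $C\delta$ of $1$ or
of $-1$. It is also within $C\delta$ of $\det B_k$, which excludes $-1$. Finally
$|B_{k-1}-A_{k-1}|\le C\delta$, because
$DA_{k-1}=\sum_{j\ge k}D^2V_j$. This proves \eqref{eq:ind} for small $\delta$.

As $k\to-\infty$ the maps $U_k$ converge uniformly to a $2$-Lipschitz map $U$, and
$Z=\sum_{k\le K}z_k$ is $C$-Lipschitz. By \eqref{eq:angle} and \eqref{eq:weak},
\[
f-\varphi_K*f=\im\det DU-\dv Z .
\]
Expanding by rows, $\im\det DU$ is a signed sum of $2^{d-1}$ Jacobians of real
maps, whose components are real or imaginary parts of components of $U$. Also
$\partial_jZ_j$ is the Jacobian of the identity map with its $j$-th component
replaced by $Z_j$. We absorb the signs into the components and subtract the
values at the origin, and this defines the $H_j$.

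If $W=O_j(2^jb)$, then $\beta_k(W)\le C2^{-|j-k|}b$. Applying this to $V_j$ and
$z_j$ gives $\beta(U)+\beta(Z)\le C$. Lastly, weak-$*$ convergence of $f$ implies
locally uniform convergence of each $p_k$ with all its derivatives, and hence of
each $V_k$ and $z_k$. These are $O(2^k)$ uniformly, so $U$ and $Z$ converge locally
uniformly.
\end{proof}

Let $K\to\infty$. Along a subsequence the $H_j$ converge, and $\varphi_K*f$ tends
to a constant of modulus at most $\delta$, which is the Jacobian of a linear map.
In view of \eqref{eq:weak} we have proved the following.

\begin{thm}\label{thm:jac}
Every $f\in\BB_\delta$ is a sum of $2^{d-1}+d+1$ Jacobians of
$C\delta^{1/d}$-Lipschitz maps of $\R^d$.
\end{thm}

\section{Sheets and folds}\label{sec:folds}

We write $F_\#g$ for the density of the image of the measure $g\,dx$ under a map
$F$. This section proves the continuous form of Theorem \ref{thm:main}.

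\begin{thm}\label{thm:cont}
There exist $\delta>0$ and $N$, depending only on $d$, such that for every
$f\in\BB_\delta$
\begin{itemize}
\item[(a)] $1+f=\frac1N\sum_{i=1}^N\det DG_i$ for some biLipschitz homeomorphisms
$G_i$ of $\R^d$,
\item[(b)] $\Phi_\#1=1+f$ for some Lipschitz map $\Phi:\R^d\to\R^d$,
\item[(c)] $\Psi_\#(1+f)$ is a positive constant for some Lipschitz map
$\Psi:\R^d\to\R^d$.
\end{itemize}
\end{thm}

We regard $\delta$ as a parameter tending to zero. A function is \emph{small} if it
is a sum of at most $C$ Jacobians of maps whose Lipschitz constants tend to zero
with $\delta$, uniformly in $f$. By Theorem \ref{thm:jac} the elements of
$\BB_{C\delta}$ are small. Sums and bounded multiples of small functions are
small. We will use three further rules.
\begin{itemize}
\item If $g$ is small and $G$ is a $C$-biLipschitz homeomorphism, then
$(g\circ G)|\det DG|$ is small. To see this, compose the maps with $G$.
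\item If $g$ is small and $E$ is convex, then $1_Eg$ is small. Here we compose
with the nearest point retraction onto $\overline E$. It sends the complement of
$\overline E$ to a null set, so the new Jacobians vanish almost everywhere there.
\item If $\Lip W\to0$, then $\det(I+DW)-1$ is small. Indeed, each principal minor
of $DW$ is the Jacobian of a map whose components are coordinates or components
of $W$, and these can be rescaled by factors with product one.
\end{itemize}

\begin{lem}\label{lem:signs}
Let $g=\sum_{j=1}^n\det DH_j$ and $N=2^{d-1}n+1$. Let $W_1,\ldots,W_N$ be the zero
map and the maps $(2^{1-d}N)^{1/d}sH_j$, where $s$ runs over the diagonal matrices
with entries $\pm1$ and determinant one. Then the maps $G_i=\id+W_i$ satisfy
\[
\frac1N\sum_{i=1}^N\det DG_i=1+g .
\]
\end{lem}

\begin{proof}
Expand $\det(I+sA)$ into principal minors of $A$. The minor indexed by
$J\subset\{1,\ldots,d\}$ has coefficient $\prod_{i\in J}s_{ii}$, whose average over
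$s$ vanishes unless $J$ is empty or full. So the average of $\det(I+sA)$ is
$1+\det A$.
\end{proof}

When $\Lip W_i\le1/2$, the maps $G_i$ are orientation preserving $2$-biLipschitz
homeomorphisms. Lemma \ref{lem:signs} therefore gives Theorem \ref{thm:cont}(a).

We now describe folds. Let $h\ge0$ be a Lipschitz function that does not depend on
the coordinate $x_p$, let $\Gamma=\{|x_p|<h\}$, and let $N$ be odd. The
\emph{$N$-fold} of $\Gamma$ is the map $\Pi$ that is the identity outside $\Gamma$
and traverses each chord of $\Gamma$ parallel to the $x_p$-axis $N$ times, back
and forth at speed $N$, fixing its endpoints. It is Lipschitz, and $\Pi_\#1=1$. Its
inverse branches $L_1,\ldots,L_N$ over $\Gamma$ replace $x_p$ by
$\pm x_p/N+c_ih(x)$, for certain constants $c_i$. This formula defines biLipschitz
homeomorphisms $L_i$ of all of $\R^d$, with $|\det DL_i|=1/N$.

Suppose that $G_1,\ldots,G_N$ are orientation preserving biLipschitz
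homeomorphisms that equal the identity outside $\Gamma$. The \emph{modified fold}
$\widetilde\Pi$ equals $G_i^{-1}\circ\Pi$ on $L_i(\Gamma)$, and $\Pi$ elsewhere. It
is Lipschitz, because $\Pi$ maps the boundary of $L_i(\Gamma)$ into
$\partial\Gamma$. Moreover,
\begin{equation}\label{eq:fold}
\widetilde\Pi_\#\rho=\frac1N\sum_{i=1}^N(\rho\circ L_i\circ G_i)\det DG_i
\ \text{ on }\Gamma,\qquad \widetilde\Pi_\#\rho=\rho\ \text{ outside }\Gamma .
\end{equation}

Put $\nu(x)=|x_2|+\cdots+|x_d|$ and $\Gamma_a=\{\nu<a|x_1|\}$. The set $\Gamma_a$ is
a union of two convex cones, and it can be folded in the direction of $x_2$. Let
$\Pi_0$ be the $3$-fold of $\{|x_1|<\nu\}$ in the direction of $x_1$. By a
\emph{conical cutoff} we mean a Lipschitz function $\chi$ on the unit sphere,
extended to be constant on rays. If $u(0)=0$, then
$\Lip(\chi u)\le C_\chi\Lip u$.

\begin{lem}\label{lem:realize}
If $g$ is small, then for sufficiently small $\delta$ there is a modified fold
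$\widetilde\Pi$ of $\Gamma_3$ with $(\Pi_0\circ\widetilde\Pi)_\#1=1+g$.
\end{lem}

\begin{proof}
Choose conical cutoffs $\chi^\pm$ supported in $\{\pm x_1\ge-\nu/4\}$ with
$\chi^++\chi^-=1$. Choose conical cutoffs $\widetilde\chi^\pm$ that equal one on
these sets and are supported in $\{\pm x_1\ge-\nu/2\}$. Let $H=(u_1,\ldots,u_d)$ be
one of the maps that represent $g$, normalized by $H(0)=0$, and put
\[
H^\pm=(\chi^\pm u_1,\widetilde\chi^\pm u_2,\ldots,\widetilde\chi^\pm u_d).
\]
Then $\det DH=\det DH^++\det DH^-$ almost everywhere. The fold $\Pi_0$ maps the
half $\{\pm x_1>\nu/3\}$ of $\Gamma_3$ onto $\{\pm x_1>-\nu\}$ by an orientation
preserving biLipschitz map. Let $\widehat H$ equal $H^\pm\circ\Pi_0$ on these two
halves, and zero elsewhere. Then $\Lip\widehat H\le C\Lip H$ and
$\Pi_{0\#}\det D\widehat H=\det DH$.

Let $\widehat g$ be the sum of the Jacobians of all the maps $\widehat H$, and apply
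Lemma \ref{lem:signs} to it. The resulting $G_i$ equal the identity outside
$\Gamma_3$. By \eqref{eq:fold}, the fold that they modify satisfies
$\widetilde\Pi_\#1=1+\widehat g$. Finally $\Pi_{0\#}(1+\widehat g)=1+g$.
\end{proof}

This proves Theorem \ref{thm:cont}(b). In (c) the sheets carry non-constant
densities, and we must solve an implicit equation. We first note that if $G$ is a
$C$-biLipschitz homeomorphism and $J=|\det DG|$, then
\begin{equation}\label{eq:comp}
\|(f\circ G)J\|_*\le C\|f\|_*(1+\|J\|_*).
\end{equation}
Indeed, let $\phi$ be as in the definition of $\alpha_k$. Then
$\int(f\circ G)J\phi=\int f\cdot(\phi\circ G^{-1})$, and the integral of
$\phi\circ G^{-1}$ is $\int J\phi$, of modulus at most $\alpha_k(J)$. Subtracting
this multiple of a bump function of integral one, we get
$\alpha_k((f\circ G)J)\le C\alpha_{k+k_0}(f)+\|f\|_\infty\alpha_k(J)$ for a
constant $k_0$.

\begin{lem}\label{lem:implicit}
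Let $N=2^{d-1}m+1$ and $f_1,\ldots,f_N\in\BB_{C\delta}$, with $\delta$ sufficiently
small. Then there are maps $G_i=\id+W_i$, with $W_i(0)=0$ and
$\Lip W_i=O(\delta^{1/d})$, and a constant $\kappa=1+O(\delta)$, such that
\[
\frac1N\sum_{i=1}^N(1+f_i\circ G_i)\det DG_i=\kappa .
\]
\end{lem}

\begin{proof}
Fix $K$, and let $C_1$ be a constant to be chosen. For $g\in\BB_{C_1\delta}$,
Proposition \ref{prop:jac} and Lemma \ref{lem:signs} give maps $G_i$, depending
continuously on $g$, with $\frac1N\sum\det DG_i=1+g-\varphi_K*g$. Define
\[
\Theta(g)=-\frac1N\sum_{i=1}^N(f_i\circ G_i)\det DG_i .
\]
If $C_1\delta$ is small enough, then the $G_i$ are $2$-biLipschitz with
$\beta(G_i)\le1$, so $\|\det DG_i\|_*\le C$. By \eqref{eq:comp} we have
$\|\Theta(g)\|_*\le C\delta$, with $C$ independent of $C_1$. We take $C_1$ to be this
constant. The map $\Theta$ is weak-$*$ continuous, because
$\int\Theta(g)\phi=-\frac1N\sum\int f_i\cdot(\phi\circ G_i^{-1})$ for continuous
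$\phi$ of compact support. By the Schauder--Tychonoff theorem it has a fixed point
$g_K\in\BB_{C_1\delta}$, for which
\[
\frac1N\sum_{i=1}^N(1+f_i\circ G_i)\det DG_i=1-\varphi_K*g_K .
\]
Let $K\to\infty$ along a subsequence on which the $G_i$ converge. The left side
converges weak-$*$, by the same change of variables, and along a further
subsequence the right side tends to a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}(c)]
We first make the density constant on $\Gamma_3$. Let $N$ be as in Lemma
\ref{lem:implicit}, and let $L_i$ be the inverse branches of the $N$-fold of
$\Gamma_4$. By \eqref{eq:comp} the functions $f_i=f\circ L_i$ lie in
$\BB_{C\delta}$, so the lemma provides $W_i$ and $\kappa$. Take a conical cutoff
$\chi$ that equals one on $\Gamma_3$ and vanishes outside $\Gamma_4$. Let
$\widetilde\Pi_1$ be the fold of $\Gamma_4$ modified by $\widehat G_i=\id+\chi W_i$,
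and write
\[
\widetilde\Pi_{1\#}(1+f)=\kappa(1+g).
\]
By \eqref{eq:fold}, $g=0$ on $\Gamma_3$, and
\[
\kappa(1+g)-1=f-1_{\Gamma_4}f+\frac1N\sum_{i=1}^N
\Big(\det D\widehat G_i-1+1_{\Gamma_4}(f_i\circ\widehat G_i)\det D\widehat G_i\Big).
\]
The rules above show that $g$ is small.

The uniform mass on $\Gamma_3$ can now be used to cancel $g$. Since $g$ vanishes on
$\Gamma_3$, only the middle branch of $\Pi_0$ contributes to $\Pi_{0\#}g$. Hence
\[
\Pi_{0\#}g(x)=\tfrac13\,g(-x_1/3,x_2,\ldots,x_d),
\]
and this function is small. Lemma \ref{lem:realize} gives a modified fold
$\widetilde\Pi_2$ of $\Gamma_3$ with
$(\Pi_0\circ\widetilde\Pi_2)_\#1=1-\Pi_{0\#}g$. As $\widetilde\Pi_2$ is the identity
outside $\Gamma_3$, we have $\widetilde\Pi_{2\#}g=g$. Therefore
$\Psi=\Pi_0\circ\widetilde\Pi_2\circ\widetilde\Pi_1$ satisfies
$\Psi_\#(1+f)=\kappa$.
\end{proof}

\section{From densities to Delone sets}

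Call two measures on $\R^d$ \emph{close} if they are the marginals of a measure
supported in $\{|x-y|\le C\}$ for some $C$. This is an equivalence relation, and it
is preserved by sums and by Lipschitz images. Suppose that the counting measures
of two locally finite families of points are close. The coupling is then a doubly
stochastic matrix with finitely many non-zero entries in each row and column. By
Hall's marriage theorem there is a bijection between the families that moves
points a bounded distance. This use of Hall's theorem follows \cite{L,McM}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho_k$ equal $\dens(Q)$ on each dyadic cube $Q$ of side $2^k$, and put
$\rho=\varphi_K*\rho_K$. The measure $\rho\,dx$ is close to the counting measure of
$\Lambda$, and $\|\rho-\mu\|_\infty\le\Delta_K$. Since
$|\nabla\rho|\le C2^{-K}\omega_K$, we have $\alpha_k(\rho)\le C2^{k-K}\omega_K$ for
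$k\le K$. For $k>K$ write $\rho_K=\rho_k+\sum_{j=K}^{k-1}(\rho_j-\rho_{j+1})$. The
$j$-th summand is bounded by $\omega_j$, and has mean zero on the dyadic cubes of
side $2^{j+1}$. Thus
\[
\alpha_k(\rho)\le\alpha_k(\rho_K)\le C\sum_{j=K}^k2^{j-k}\omega_j .
\]
It follows that $\|\rho-\mu\|_*\le\Delta_K+C(\sum_{j\ge K}\omega_j^2)^{1/2}$. For
large $K$ we may therefore apply Theorem \ref{thm:cont} to $f=\rho/\mu-1$.

Every constant density is close to the counting measure of a lattice $\theta\Z^d$.
We let $\theta$ denote the appropriate value in each of the three cases. Since
$\det DG_i=(G_i^{-1})_\#1$, part (a) of Theorem \ref{thm:cont} gives a bounded
displacement bijection from $\Lambda$ to the disjoint union of the $N$ sets
$G_i^{-1}(\theta\Z^d)$. A bounded displacement bijection between uniformly discrete
sets is biLipschitz, so this splits $\Lambda$ into $N$ rectifiable Delone sets.
Parts (b) and (c) give bijections $\theta\Z^d\to\Lambda$ and
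$\Lambda\to\theta\Z^d$ at a bounded distance from $\Phi$ and from $\Psi$,
respectively. Their domains are uniformly discrete, so they are Lipschitz.
\end{proof}

\section{The exponent two is optimal}\label{sec:sharp}

The proof of Theorem \ref{thm:sharp} is a quantitative form of the stretching
argument of \cite{BK1,McM}. Versions for several maps at once appear in
\cite{DKK,Ta}. From here on, constants may depend on the sets and maps under
consideration.

Let $\varepsilon_j=j^{-a}$, where $a=1/2$ for (i) and $a=2/3$ for (ii). Fix a large
$A=A(d)$ and then a large $j_0$. Put $s_{j_0-1}=1$, and for $j\ge j_0$ choose powers
of two, each within a factor two of the value indicated,
\[
t_j\approx j^4s_{j-1},\qquad \ell_j\approx j^5t_j,\qquad w_j\approx j^2\ell_j,\qquad
s_j\approx j^Aw_j .
\]
Put also $r_j=j^2s_j$, and note that $\log s_j=O(j\log j)$.

Consider the lines that contain a point of $s_j\Z^d$ and are parallel to some
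$v\in\Z^d$ with $0<|v|\le j^3$. We fix one $v$ for each direction. The
$dw_j$-neighborhoods of these lines are called \emph{$j$-tubes}, and $E_j$ is their
union. Every segment of length $r_j$ lies within $Cj^{-2}r_j$ of one of the lines.
Distinct parallel lines are at least $j^{-3}s_j$ apart, and non-parallel lines form
an angle of at least $j^{-6}$. At most $j^{C(d)}$ tubes meet a ball of radius $2r_j$.
Hence, for large $A$, the set $E_j$ has density at most $j^{-2}$. Also, in a box of
length comparable to $r_j$ and width $w_j$ around the axis of a tube, the other
$j$-tubes cover a proportion $O(j^{-2})$.

Let $f_j(x)=\varepsilon_j\sin(2\pi v\cdot x/\ell_j)$ if $x$ lies in exactly one
$j$-tube, where $v$ is the direction of that tube, and let $f_j(x)=0$ otherwise.
Define $f(x)=f_j(x)$ for the least $j$ with $x\in E_j$, and $f(x)=0$ if there is no
such $j$. Set $\rho=2+f$. For every $j$ we can write
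\begin{equation}\label{eq:split}
\rho=\rho^{j}+1_{Y_j}f^{j},\qquad |f^j|\le\varepsilon_j,\qquad
f^j=f_j\ \text{ on }E_j ,
\end{equation}
where $Y_j$ is the complement of $\bigcup_{i<j}E_i$. Both $\rho^j$ and $Y_j$ are
$s_{j-1}\Z^d$-periodic, and $Y_j$ has density at least $1/2$.

Along each row of unit lattice cubes parallel to $e_1$, round down the partial sums
of the integrals of $\rho$. This assigns one, two or three points to each cube.
Placing them in fixed interior positions gives a Delone set $\Lambda$ whose counting
measure is close to $\rho\,dx$. By \eqref{eq:split}, for a suitable $\mu$ we have
$\Delta_k\le2\varepsilon_j+O(2^{-k})$ whenever $2^k\ge s_{j-1}$. Thus
$\Delta_k=O((\log k/k)^a)$.

\begin{lem}\label{lem:rep}
If $\Lambda$ satisfies {\rm(a)} or {\rm(b)} of Theorem \ref{thm:main}, then there
exist $n$ and $C$ with the following property. For some arbitrarily large balls $B$
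there is a $C$-Lipschitz map $G=(G_1,\ldots,G_n):\R^d\to(\R^d)^n$ such that
\begin{equation}\label{eq:rep}
\Big|\int\phi\,\Big(\rho-\sum_{i=1}^n\det DG_i\Big)\Big|\le C\Lip(\phi)\vol(P)
\end{equation}
for every Lipschitz function $\phi$ supported in a box $P\subset B$ with sides of
length at least one. If $\Lambda$ is rectifiable, one can take $n=1$.
\end{lem}

\begin{proof}
Up to the error allowed in \eqref{eq:rep}, the integral $\int\phi\rho$ equals
$\sum_\Lambda\phi$. Suppose that (a) holds, and let $\Lambda_i$ be one of the pieces.
Extend a biLipschitz bijection $\Lambda_i\to\Z^d$ and its inverse to Lipschitz maps
$G_i$ and $\Phi$ of $\R^d$. Both compositions are at a bounded distance from the
identity, so $G_i$ is proper and has degree $\pm1$. Therefore
\begin{equation}\label{eq:degree}
\int\phi\circ\Phi=\pm\int(\phi\circ\Phi\circ G_i)\det DG_i .
\end{equation}
Up to the allowed error, the two sides equal $\sum_{\Lambda_i}\phi$ and
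$\pm\int\phi\det DG_i$. We remove the sign by a reflection and sum over $i$.

For (b) we use a large-scale version of the biLipschitz decomposition of
\cite{DKK}. Extend the bijection $\Z^d\to\Lambda$ to an $L$-Lipschitz map $\Phi$ of
$\R^d$. Then $\vol\Phi^{-1}B(y,t)\le Ct^d$ for $t\ge1$. The $t/L$-neighborhood of
$\Phi^{-1}B(y,t)$ lies in $\Phi^{-1}B(y,2t)$, so each component of $\Phi^{-1}B(y,t)$
has diameter at most $Ct$. Call such a component a \emph{sheet} over the open ball
$B(y,t)$ if $\Phi$ has non-zero degree on it. Each sheet contains a ball of radius
$t/L$, so there are at most $C$ sheets. A sheet over a ball contains a sheet over
any ball inside it.

There is $c>0$ such that every ball of radius $t\ge1/c$ contains a sheet over some
ball of radius $ct$. Otherwise, rescale a sequence of counterexamples to the unit
ball and pass to a limit. The limit map satisfies the volume bound at all scales, so
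its image has positive measure, and its derivative is invertible at some point. It
has non-zero degree on a small ball around that point. This persists under uniform
approximation, which is a contradiction.

Let $n\ge1$ be the largest number of sheets that occurs over arbitrarily large
balls, so that no ball of radius at least some $t_0$ has more than $n$. Write
$B_s=B(y_0,sR)$, where $R$ is large and $B_{100}$ has $n$ sheets $D_1,\ldots,D_n$. If
$B(y,t)\subset B_{100}$ and $t\ge t_0$, then each $D_i$ contains exactly one sheet over
$B(y,t)$. We claim that if $t$ exceeds a suitable constant, then these sheets cover
$\Phi^{-1}B(y,t/2)$. Indeed, any further component meeting that set would contain a
ball of radius $t/2L$. It would then contain a sheet over a ball $B'\subset B(y,t)$ of
radius $ct/2L\ge t_0$, and $B'$ would have $n+1$ sheets.

The claim shows that $|x-x'|\le C(|\Phi x-\Phi x'|+1)$ for all $x,x'\in D_i$ with
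images in $B_{10}$. For each lattice point of $B_{10}$ choose a preimage in $D_i$, and
extend this choice to a $C$-Lipschitz map $G_i$ of $\R^d$. Let $D_i^s\subset D_i$ be
the sheet over $B_s$. Then $\Phi G_i-\id$ is bounded by $C$ on $B_9$, and $G_i\Phi-\id$
is bounded by $C$ on $D_i^9$. Hence for $x\in D_i^3$,
\[
\deg(\Phi,D_i^9,y_0)\cdot\deg(G_i,B_9,x)=\deg(G_i\Phi,D_i^9,x)=1 ,
\]
so $G_i$ has constant degree $\pm1$ over $D_i^3$. Now take $B=B_1$. By the claim,
$\phi\circ\Phi$ is supported in the union of the $D_i^3$, and $G_i(B_{5/4})\subset D_i^3$.
Thus \eqref{eq:degree} holds with the left side restricted to $D_i^3$ and the right
side restricted to $B_9$. Summing over $i$, we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assume that the relevant assertion fails, and let $G$ and $B$ be as in Lemma
\ref{lem:rep}, with $n=1$ in case (ii). Let $G^j$ be the mollification of $G$ at radius
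$t_j$. Let $B^j$ be the closed ball concentric with $B$ whose radius is smaller by
$4\sum_{i\le j}t_i$. In case (i) put $M_j=\max_{B^j}|\partial_1G^j|$ and $p=2$. In case
(ii) let $M_j$ be the maximum on $B^j$ of the operator norm of $DG^j$, and put $p=1$.
We will show that
\begin{equation}\label{eq:gain}
M_j-M_{j+1}\ge c\,\varepsilon_j^p-Cj^{-2}
\end{equation}
for all $j$ beyond a fixed index, as long as $B^{j+1}$ is non-empty, with constants
independent of $B$. This is a contradiction for large $B$, because $0\le M_j\le C$ and
$\sum\varepsilon_j^p=\infty$.

Choose a point and a direction at which $M_{j+1}$ is attained. Since
$|D^2G^{j+1}|\le C/t_{j+1}$ and $r_j\le Cj^{-2}t_{j+1}$, the map $G^{j+1}$ stretches the
distance between the endpoints of a segment of length $r_j$ by a factor of at least
$M_{j+1}-Cj^{-2}$. By averaging, $G$ does the same for a translate of this segment by at
most $t_{j+1}$, and so does $H=G^j$. At a further cost of $Cj^{-2}$ we move the segment
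to the axis of a $j$-tube, which in case (i) is parallel to $e_1$. The sine on this tube
has period $\lambda=\ell_j/|v|$, where $cj^2t_j\le\lambda\le Cj^{-2}w_j$. We may assume
that the segment consists of full periods.

Thicken the segment to a box $P=[0,r]\times Q\subset B^j$, with $Q$ a cube of side $w_j$.
Use orthonormal coordinates $(t,y)$ in which the sine is $\sin(2\pi t/\lambda)$. There is
a unit vector $b=(b_1,\ldots,b_n)$ such that the mean $\gamma$ on $P$ of the non-negative
function $\tau=M_j-\langle\partial_tH,b\rangle$ satisfies
\begin{equation}\label{eq:gamma}
\gamma\le M_j-M_{j+1}+Cj^{-2}.
\end{equation}
As $|\partial_tH|\le M_j$, we have $|\partial_tH-M_jb|^2\le2M_j\tau$ on $P$.

Let $\phi=\eta(y)\sin(2\pi t/\lambda)$ on $P$ and $\phi=0$ elsewhere, where
$0\le\eta\le1$ is a standard bump function on $Q$. In computing the mean of $\phi\rho$ on
$P$, we may replace the periodic functions in \eqref{eq:split} by their averages, at a
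cost of $Cs_{j-1}/\lambda$. The other tubes contribute $O(j^{-2})$. Hence this mean is at
least $c\varepsilon_j-Cj^{-2}$. By \eqref{eq:rep} and \eqref{eq:weak}, the same bound holds
for the mean of $\phi\sum_i\det DH_i$. We split
\[
\det DH_i=M_j\det(b_i,D_yH_i)+\det(\partial_tH_i-M_jb_i,D_yH_i).
\]
By \eqref{eq:weak} in dimension $d-1$, the mean over $Q$ of $\eta\det(b_i,D_yH_i)$ is a
$C/w_j$-Lipschitz function of $t$. So the first term contributes
$O(\lambda/w_j)=O(j^{-2})$. The second term is $O(\sqrt\tau)$. In case (i) it follows that
$c\varepsilon_j\le C\sqrt\gamma+Cj^{-2}$.

In case (ii) the second term is even $O(\tau)$. To see this, rotate the target so that
$b=e_1$, and let $u$ be the first component of $H$. Since $|\nabla u|\le M_j$ and
$\partial_tu=M_j-\tau$, we have $|\nabla_yu|^2\le2M_j\tau$. The corner entry of the matrix
is $-\tau$, and the other entries of its first row and first column are $O(\sqrt\tau)$.
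Thus $c\varepsilon_j\le C\gamma+Cj^{-2}$. In both cases \eqref{eq:gamma} gives
\eqref{eq:gain}.
\end{proof}

\section{Multiscale substitution tilings with a uniform frame}\label{sec:multi}

We recall the construction of \cite{SS1} for one prototile $T$ of volume one. The scheme
$\sigma$ is a partition of $T$ into copies of $T$ scaled by
$e^{-\ell_1},\ldots,e^{-\ell_q}$. It is incommensurable if some ratio of the $\ell_i$, say
$\ell_1/\ell_2$, is irrational. The patch $F_t(T)$ is obtained from $e^tT$ by subdividing
repeatedly, until no tile has volume greater than one. The copies of $T$ that occur in this
process are called \emph{supertiles}. The space $\X_\sigma$ consists of the tilings of $\R^d$
that are limits of translates of these patches.

Put $u(t)=e^{-dt}\#F_t(T)$ and $\ell=\max\ell_i$. The function $u$ is bounded on
$[-\ell,\infty)$, and
\begin{equation}\label{eq:renewal}
u(t)=\sum_ie^{-d\ell_i}u(t-\ell_i),\qquad u(t+s)\ge e^{-ds}u(t)\qquad(t>0,\ s\ge0).
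\end{equation}
The weights $e^{-d\ell_i}$ add up to one.

\begin{lem}\label{lem:renewal}
If $\sigma$ is incommensurable and its scaling constants are algebraic, then $u(t)$ tends
to a limit $\mu>0$, and $|u(t)-u(t-\ell_i)|=O(t^{-1/2-c})$ for some $c>0$ and all $i$.
\end{lem}

\begin{proof}
Let $\Omega(t)$ be the oscillation of $u$ on $[t,\infty)$. By \eqref{eq:renewal} it equals the
oscillation on $[t,t+\ell]$. Iterate the first relation in \eqref{eq:renewal}
$n=\lfloor t/3\ell\rfloor$ times. This expresses $u(t-\ell_i)$ as the expectation of
$u(t-\ell_i-\sum_jX_j\ell_j)$, where $X$ is multinomial with $n$ trials. The laws of $X+e_i$
and $X+e_{i'}$ are at total variation distance $O(n^{-1/2})$. Indeed, conditioning on
$X_i+X_{i'}$ reduces this to the shift of a binomial law by one. Since $u(t)$ is an average of
the values $u(t-\ell_{i'})$, we obtain for large $t$
\begin{equation}\label{eq:gradient}
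|u(t)-u(t-\ell_i)|\le Ct^{-1/2}\,\Omega(t/2).
\end{equation}

By Baker's theorem \cite[Theorem 3.1]{Ba}, there are $c,C>0$ such that
$|n_1\ell_1+n_2\ell_2|\ge c\max(|n_1|,|n_2|)^{-C}$ for all integers $n_1,n_2$ that are not both
zero. The denominators of consecutive convergents of $\ell_1/\ell_2$ are therefore
polynomially related. It follows that for some $c>0$ and all large $t$, the numbers
$n_1\ell_1+n_2\ell_2$ with $|n_1|,|n_2|\le t^{1/4}$ meet every interval of length $t^{-c}$ in
$[-2\ell,2\ell]$. Given $s,s'\in[t,t+\ell]$, choose such $n_1,n_2$ with
$s''=s+n_1\ell_1+n_2\ell_2\in[s'-t^{-c},s']$. By \eqref{eq:renewal} and \eqref{eq:gradient},
\[
u(s')\ge u(s'')-Ct^{-c}\ge u(s)-Ct^{-c}-Ct^{-1/4}.
\]
So $\Omega(t)$ decays like a power of $t$, and $u$ converges. The limit is positive since
$u(t)\ge1$ for $t>0$. Inserting the decay of $\Omega$ in \eqref{eq:gradient} completes the proof.
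\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $Q,Q'$ be cubes of side $2^k$ whose closures meet, with $k$ large. Up to an error
$O(2^{-k})$ in their densities, we may replace $\TT$ by a translate of a patch $F_t(T)$ that
covers them. Put $j=\lceil2\log_2k\rceil$, and partition this patch into the maximal supertiles
of scale at most $2^{k-j}$. Write $e^{t(P)}$ for the scale of a supertile $P$. Then $\dens(Q)$
lies within $O(2^{-j})=O(k^{-2})$ of an average of the numbers $u(t(P))$, over the members $P$ of
the partition that meet $Q$. The same is true for $Q'$. In particular $\Delta_k\to0$.

Let $P\ne P'$ be members of the partition that meet $Q\cup Q'$, and let $S$ be the smallest
supertile containing both. Consider a supertile $S'$ with $P\subsetneq S'\subsetneq S$. Since $P'$
lies outside the interior of $S'$, the distance from $P$ to $\partial S'$ is $O(2^k)$. If the scale
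of $S'$ exceeds $C2^k$ for a suitable $C$, then the child of $S'$ that contains $P$ must meet
$\partial S'$. By assumption, all such children have the same relative scale $e^{-\ell_0}$.
Consequently, all but $O(j)$ of the steps from $S$ down to $P$ have length $\ell_0$, and the same
holds for $P'$. As $|t(P)-t(P')|\le\ell$, the difference $t(P)-t(P')$ is a sum of $O(j)$ terms
$\pm\ell_i$. Lemma \ref{lem:renewal} now gives
\[
\omega_k=O\big(k^{-1/2-c}\log k+k^{-2}\big).
\]
This is square-summable, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:square}
In the square scheme, consider the supertiles reached in $n$ steps of which
$\lfloor9n/25\rfloor$ go to the central square. They have equal sizes and fill a proportion
comparable to $n^{-1/2}$ of the area. They are all subdivided at the same value of $t$. So $u$ has
a jump of order $t^{-1/2}$ in every interval of a certain fixed length, compare
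\cite[\S8]{SS1}. A square supertile can be decomposed into dyadic squares, and by the minimality of
$\X_\sigma$ \cite[Theorem 6.1]{SS1} supertiles on both sides of each jump occur in every tiling. It
follows that $\sum\Delta_k^2=\infty$. These tilings therefore violate the condition of Burago and
Kleiner, and it is the oscillation hypothesis of Theorem \ref{thm:main} that covers them.
\end{remark}

\end{document}
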